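\documentclass[prb,aps,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}
\title{Driven flux-line lattices with random columnar disorder in the thermodynamic limit: Exact bounds on the tilt response and loss of the moving Bose glass at high velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the tilt response of a driven flux-line lattice with columnar disorder, within the 3D moving glass model. For pins of bounded curvature we prove that, above an explicit velocity, there is no dynamical transverse Meissner effect in the thermodynamic limit, even at $T=0$. At every field and thickness the tilt modulus stays within a relative distance $O(v^{-2})$ of its clean value. For strong pins the effect does exist at low velocity, so that a dynamical transition takes place. At finite temperature, in a discrete-time version of the model, we show that the high velocity tilt response is exactly the clean one. Finally, we derive a velocity independent tin roof potential in a small periodic cell and find that it vanishes as the cell grows. This offers an explanation for the persistence of the moving Bose glass in simulations.
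\end{abstract}

\maketitle

A vortex lattice flowing rapidly over quenched defects recovers much of its order \cite{KV}, but its displacements transverse to the flow still feel a static random force \cite{GL,BMR}. With columnar defects the lattice at rest is a Bose glass, which expels a weak transverse field \cite{NV}. A one-loop renormalization group (RG) study \cite{CLG} predicts that this screening survives motion, as a dynamical transverse Meissner effect (DTME). The resulting moving Bose glass (MBoG) should exist at every velocity at $T=0$, and below a velocity $v_c(T)$ at $T>0$. Above $v_c(T)$ a correlated moving glass (CMG) is expected, whose tilt modulus is finite but diverges as $T\to0$. Simulations found the DTME at $T=0$ \cite{Olive}, and Fily, Olive and Soret \cite{Fily} followed it up to melting. They observed a tilt inversely proportional to the thickness, described it with an effective tin roof potential, and found no CMG at any accessible velocity. Their periodic cells were thick but held only 30 or 120 lines, which left the thermodynamic limit open.

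In this paper we take that limit in the model of Ref.~\onlinecite{CLG}, without perturbation theory. We show that the DTME disappears at high velocity already at $T=0$, contrary to both the RG prediction and the extrapolation of the simulations. The proof rests on a conservation law: averaged over its position, a pin only transfers force between nearby layers, in an amount bounded by the local tilt. This is a layer by layer refinement of Labusch's observation that a pin without bistability exerts no mean force \cite{Labusch}. We combine it with the exponentially weighted energy used for traveling fronts \cite{FM}, the imaginary gauge transformation \cite{HN}, and the no-passing rule \cite{Middleton}. We then consider low velocities, finite temperature, and the origin of the tin roof potential.

As in Ref.~\onlinecite{CLG}, the lattice moves along $x$, the columns lie along $z$, and the displacement $u$ along $y$ obeys
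\begin{equation}
\begin{split}
\eta(\partial_t+v\partial_x)u={}&(c_x\partial_x^2+c_y\partial_y^2+c\,\partial_z^2)u\\
&+F(x,y,u)+\zeta ,
\end{split}
\label{mg}
\end{equation}
with positive elastic constants and thermal noise $\zeta$. The transverse field applies forces $\pm f$ to the two surfaces, with $f\propto H_y\ge0$. We measure $u$ in units of the channel spacing and use a mesh whose in-plane step is the correlation length of the disorder. The sites are $r=(x,y)$, with $1\le x\le L_x$ and $y$ periodic of period $L_y$, and the layers are $k=0,\dots,N$. The local tilt is $q_{r,k}=u_{r,k}-u_{r,k-1}$ for $1\le k\le N$. The surface forces are included by setting $q_{r,0}=q_{r,N+1}=\theta\equiv f/c$. At $T=0$,
\begin{equation}
\eta\dot u_{r,k}=-(Hu)_{r,k}+c(q_{r,k+1}-q_{r,k})+F_r(u_{r,k}),
\label{eom}
\end{equation}
where, in each layer,
\begin{equation}
\nonumber
(Hu)_r=a(u_r-u_{r-\hat x})+b(u_r-u_{r+\hat x})-c_y\Delta_yu_r .
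\end{equation}
Here $a=c_x+\eta v$, $b=c_x$, and $\Delta$ denotes a second difference. The pinning force is $F_r(u)=-V_r'(u-\phi_r)$, with independent phases $\phi_r$ uniform on $[0,1]$. The $V_r$ are arbitrary smooth functions of period 1 with
\begin{equation}
\nonumber
|V_r''|\le K,\qquad |V_r'''|\le K_1 ,
\end{equation}
so that $|F_r|\le K/2$. An example is the sinusoidal pin $V=(K/4\pi^2)\cos2\pi u$, for which $K_1=2\pi K$. In an \emph{open sample}, $u$ takes fixed nonrandom values on the edges $x=0$ and $x=L_x+1$. For instance, $u=0$ describes lines that enter and leave parallel to the columns.

The average inclination, which is $\tan\theta_B$ in these units, reads
\begin{equation}
\nonumber
\Theta=\frac{1}{NL_xL_y}\sum_rQ_r,\qquad Q_r=u_{r,N}-u_{r,0}.
\end{equation}
A clean infinite slab has $\Theta=\theta$. The DTME means that, for $\theta$ below some threshold, $\Theta\to0$ when first the in-plane sizes and then $N$ go to infinity. We define
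\begin{equation}
m=(\sqrt a-\sqrt b)^2,\qquad \delta=\frac{KK_1m}{4(m-K)^3}.
\end{equation}
The condition $m>K$ is equivalent to $v>v_0$, where
\begin{equation}
\eta v_0=K+2\sqrt{Kc_x}.
\end{equation}
Throughout, $B$ is an integer with $B\ge\max(\theta,1)$, and $\langle\cdot\rangle$ is the average over disorder (and over noise when present).

\textbf{Result 1.} \emph{Let $T=0$ and $v>v_0$. An open sample with $0\le q\le B$ on its edges has a unique static state, which attracts all initial conditions. In this state}
\begin{equation}
\big|\langle\Theta\rangle-\theta\big|\le\delta\,\langle\Theta\rangle+\frac{(a+b)BN^2}{2cL_x}.
\label{main}
\end{equation}

The last term is an edge effect, which also occurs without pins because entering lines need time to tilt. As $L_x\to\infty$, every limiting value of $\langle\Theta\rangle$ satisfies
\begin{equation}
\frac{\theta}{1+\delta}\le\langle\Theta\rangle\le\frac{\theta}{1-\delta}
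\label{linear}
\end{equation}
for all $\theta$, $N$ and $L_y$. The upper bound requires $\delta<1$, but the lower bound holds for all $v>v_0$. The critical field is therefore zero. The tilt modulus $f/\langle\Theta\rangle$ differs from $c$ by at most $c\delta$, and $\delta\simeq KK_1/(2\eta v)^2$ at large $v$.

To prove this, we first bound the response around an arbitrary configuration. Let $w_r=(b/a)^x$. With zero edge values, the matrix $S=w^{1/2}Hw^{-1/2}$ is symmetric, because both couplings along $x$ become $-\sqrt{ab}$. Its off-diagonal entries are nonpositive and its row sums are at least $m$. Let $\Delta_z$ act either on the layers $0,\dots,N$ with free ends, or on the bonds $1,\dots,N$ with zero end values. For any diagonal matrix $D$ with $|D|\le K$, write
\begin{equation}
\nonumber
S-c\Delta_z-D=\Lambda-J,\quad \Lambda=a+b+2c_y+2c+K .
\end{equation}
The entries of $J$ are nonnegative, increase with $D$, and vanish beyond nearest neighbors. Its row sums are at most $\Lambda-(m-K)$. The inverse is thus the convergent series $\sum_nJ^n/\Lambda^{n+1}$, and
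\begin{equation}
0\le(H-c\Delta_z-D)^{-1}_{rk,sl}\le\sqrt{w_s/w_r}\;G_{rk,sl},
\label{green}
\end{equation}
where $G=(S-c\Delta_z-K)^{-1}$ is symmetric. The same series shows that the in-plane matrix $\Gamma=(S-K)^{-1}$ is symmetric and nonnegative, with
\begin{equation}
\sum_s\Gamma_{rs}\le\frac1{m-K},\qquad \Gamma_{rs}\le Ce^{-\gamma|r-s|}.
\label{gamma}
\end{equation}
Here and below, $\gamma$ and the various constants $C$ are positive and independent of $L_x$, $L_y$ and $N$. Since $-\Delta_z$ applied to a positive constant is nonnegative, applying $S-c\Delta_z-K$ to the $k$ independent function $\Gamma_{rs}$ gives at least the indicator of $r=s$. Using also the symmetry of $G$, we get
\begin{equation}
\sum_lG_{rk,sl}\le\Gamma_{rs},\qquad \sum_kG_{rk,sl}\le\Gamma_{rs}.
\label{layersum}
\end{equation}
Equation (\ref{green}) also gives a maximum principle. A solution of $(H-c\Delta_z-D)\psi=0$ with nonnegative boundary values is nonnegative, because these values act as a nonnegative source.

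Next we assign to layer $k$ the weighted energy
\begin{equation}
\nonumber
\begin{split}
A_k={}&\frac b2\sum_{x=0}^{L_x}\sum_yw_r(u_{r+\hat x,k}-u_{r,k})^2\\
&+\sum_rw_r\Big[\frac{c_y}2(u_{r+\hat y,k}-u_{r,k})^2+V_r(u_{r,k}-\phi_r)\Big].
\end{split}
\end{equation}
As $bw_{r-\hat x}=aw_r$, we have $\partial A_k/\partial u_{r,k}=w_r(Hu-F)_{r,k}$. Equation (\ref{eom}) is then the gradient flow $\eta w\dot u=-\nabla A$ of
\begin{equation}
\nonumber
A=\sum_kA_k+\frac c2\sum_{r,k}w_r(q_{r,k}-\theta)^2 .
\end{equation}
The Hessian of $A$ is at least $(m-K)w$. Hence there is a single static state and it attracts every trajectory. By the implicit function theorem and uniqueness, it is a smooth periodic function of each phase.

Subtracting the static equations of two adjacent layers gives
\begin{equation}
[(H-c\Delta_z)q]_{r,k}=F_r(u_{r,k})-F_r(u_{r,k-1}).
\label{bond}
\end{equation}
The right-hand side can be written as $Dq$ with $|D|\le K$. Because $F_r$ is periodic, it can also be written as $\tilde D(q-B)$ with $|\tilde D|\le K$. The maximum principle, applied to $q$ and to $B-q$, yields $0\le q\le B$ everywhere.

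We now vary the phase of one pin $p$. Let $\partial_p=\partial/\partial\phi_p$, let $\langle\cdot\rangle_p$ be the average over $\phi_p$ alone, and let $\chi_{rp}$ be 1 for $r=p$ and 0 otherwise. In the static state the total derivative of $A_k$ is
\begin{equation}
\nonumber
\partial_pA_k=w_pF_p(u_{p,k})+c\sum_rw_r(q_{r,k+1}-q_{r,k})\,\partial_pu_{r,k}.
\end{equation}
The left-hand side averages to zero over a period. So do $q\,\partial_pq$ and $\theta\,\partial_pu$. We can therefore replace $q_{r,k+1}\partial_pu_{r,k}$ by $q_{r,k+1}\partial_pu_{r,k+1}$ for $k<N$ and drop the surface terms. This gives the conservation law
\begin{equation}
\begin{split}
\langle F_p(u_{p,k})\rangle_p&=-c\,(j_{p,k+1}-j_{p,k}),\\
j_{p,k}&=\sum_r\frac{w_r}{w_p}\langle q_{r,k}\,\partial_pu_{r,k}\rangle_p ,
\end{split}
\label{law}
\end{equation}
with $j_{p,0}=j_{p,N+1}=0$.

The weight $w_r/w_p$ grows exponentially upstream, and we must show that the current $j$ is nevertheless local. Differentiating the static equation gives $(H-c\Delta_z-F')\partial_pu=-F'\chi_{rp}$. By Eqs.~(\ref{green}) and (\ref{layersum}),
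\begin{equation}
|\partial_pu_{r,k}|\le K\sqrt{w_p/w_r}\;\Gamma_{rp}.
\label{du}
\end{equation}
Differentiating Eq.~(\ref{bond}) gives, with zero boundary values,
\begin{multline}
\nonumber
[H-c\Delta_z-F_r'(u_{r,k})]\,\partial_pq_{r,k}\\
=[F_r'(u_{r,k})-F_r'(u_{r,k-1})](\partial_pu_{r,k-1}-\chi_{rp}).
\end{multline}
The first factor on the right is at most $K_1q_{r,k}$ in modulus. Equations (\ref{green}), (\ref{layersum}) and (\ref{du}) then lead to
\begin{equation}
\sum_k|\partial_pq_{r,k}|\le K_1\sqrt{\frac{w_p}{w_r}}\sum_s\Gamma_{rs}(\chi_{sp}+K\Gamma_{sp})Q_s .
\label{dq}
\end{equation}
We integrate by parts in $\phi_p$, so that $\langle q\,\partial_pu\rangle_p=-\langle(u-u^*)\partial_pq\rangle_p$, where $u^*$ is the midpoint of the range of $u$ as $\phi_p$ varies. For a function of period 1, $|u-u^*|\le\frac14\max|\partial_pu|$. The two square roots in Eqs.~(\ref{du}) and (\ref{dq}) now cancel the weight exactly, leaving
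\begin{equation}
\begin{split}
\sum_k|j_{p,k}|&\le\sum_sM_{ps}\langle Q_s\rangle_p,\\
M_{ps}&=\tfrac14KK_1(\Gamma^2)_{ps}(\chi_{sp}+K\Gamma_{sp}).
\end{split}
\label{current}
\end{equation}
By Eq.~(\ref{gamma}), $M_{ps}\le Ce^{-\gamma|p-s|}$ and
\begin{equation}
\sum_pM_{ps}=\tfrac14KK_1\,(\Gamma^2+K\Gamma^3)_{ss}\le\delta .
\label{Msum}
\end{equation}

It remains to balance torques. Pin $p$ exerts the torque $\tau_p=\sum_k(k-N/2)F_p(u_{p,k})$. Summation by parts in Eq.~(\ref{law}) gives $\langle\tau_p\rangle_p=c\sum_kj_{p,k}$, hence
\begin{equation}
|\langle\tau_p\rangle_p|\le c\sum_sM_{ps}\langle Q_s\rangle_p .
\label{torque}
\end{equation}
Multiplying the static equation by $k-N/2$ and summing over $r$ and $k$ gives
\begin{equation}
cNL_xL_y(\Theta-\theta)=\sum_p\tau_p-R .
\label{balance}
\end{equation}
The sum of $Hu$ telescopes along $x$, so that
\begin{equation}
\nonumber
R=\sum_y\big[a(P_{L_x,y}-P_{0,y})+b(P_{1,y}-P_{L_x+1,y})\big],
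\end{equation}
where $P_r=\sum_k(k-N/2)u_{r,k}=\frac12\sum_ll(N+1-l)q_{r,l}$. Since $0\le P_r\le BN^3/2$, we have $|R|\le(a+b)BN^3L_y/2$. Averaging Eq.~(\ref{balance}) and using Eqs.~(\ref{Msum}) and (\ref{torque}) proves Result 1.

One may ask whether this response is due to rare samples or to the open edges. The next statement excludes both possibilities. We call a static configuration \emph{admissible} if $q\ge0$ and all its nearest neighbor differences are at most $B$ in modulus, edges included. The second condition just bounds the strain. The first holds whenever the lines start parallel to the columns, since the time dependent form of Eq.~(\ref{bond}) preserves $q\ge0$.

\textbf{Result 2.} \emph{Let $T=0$ and $v>v_0$. There is a constant $C_0$, depending on $B$ and the couplings but not on the sizes, with the following property. If $L_x\ge C_0N^5$, then with probability at least $1-\exp[-L_xL_y/(C_0N^4)]$ all admissible static solutions of Eq.~(\ref{eom}) satisfy}
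\begin{equation}
|\Theta-\theta|\le\delta\,\Theta+\frac{3+\delta}{N}.
\label{quenched}
\end{equation}

The edge values are now arbitrary and may depend on the disorder, so periodic cells are included. We do not claim that a periodic cell always has a static state. The conclusion is that static channels of bounded strain and screening cannot coexist in a large cell.

For the proof we first fix nonrandom edge values with $0\le q\le B$. For either sign, set
\begin{equation}
\nonumber
Y_p=\pm\tau_p-c\sum_sM_{ps}Q_s,\qquad Z_p=Y_p-\langle Y_p\rangle_p .
\end{equation}
Equation (\ref{torque}) gives $Y_p\le Z_p$. We reveal the phases one at a time in order of increasing $x$, and consider the martingale formed by the conditional averages of $\sum_pZ_p$. A term $Z_p$ has zero conditional average until $\phi_p$ is revealed. The step that reveals $\phi_{p'}$ therefore involves only sites $p$ with $x_p\le x_{p'}$, for which $w_{p'}\le w_p$.

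For such a site, Eqs.~(\ref{gamma}) and (\ref{du}) show that changing $\phi_{p'}$ changes $u_{s,k}$ by at most
\begin{equation}
\nonumber
\rho=Ce^{\gamma_1|s-p|-\gamma|p-p'|},\qquad\gamma_1=\gamma+\tfrac12\ln(a/b).
\end{equation}
Thus $\tau_p$ changes by at most $CN^2e^{-\gamma|p-p'|}$. The change of $Q_s$ is at most $\min(NB,2\rho)\le NB(2\rho)^\alpha$, where we choose $\alpha=\gamma/(2\gamma_1)$. With this choice the sum over $s$ against $M_{ps}$ converges, and $Z_p$ changes by at most $CN^2e^{-\alpha\gamma|p-p'|}$. Summing over $p$, each of the $L_xL_y$ martingale steps is bounded by $CN^2$. Azuma's inequality \cite{Azuma} states that $n$ martingale steps bounded by $d$ add up to more than $\lambda$ with probability at most $e^{-\lambda^2/(2nd^2)}$. Hence $\sum_pY_p\le cL_xL_y$ for both signs, except with probability $2\exp[-L_xL_y/(CN^4)]$. Equations (\ref{Msum}) and (\ref{balance}) then give
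\begin{equation}
|\Theta-\theta|\le\delta\,\Theta+2/N,
\label{fixededge}
\end{equation}
provided $L_x\ge(a+b)BN^3/(2c)$.

Now let $u$ be any admissible static solution. We round its edge values down to integers, which preserves $q\ge0$ and the integer bounds on their differences. Let $\tilde u$ be the static state with the rounded edges. Since $\tilde u+1$ is also static, the maximum principle gives $\tilde u\le u\le\tilde u+1$. The two inclinations thus differ by at most $1/N$. Up to a global integer shift, the number of possible rounded edges is at most
\begin{equation}
\nonumber
(2B+1)^{2L_y(N+1)}\,[2B(L_x+1)+1].
\end{equation}
For $L_x\ge C_0N^5$ and $C_0$ large, its logarithm is an arbitrarily small fraction of $L_xL_y/N^4$. Equation (\ref{fixededge}) therefore holds for all these edges at once with the stated probability, and Eq.~(\ref{quenched}) follows.

At low velocity the same model, in the same limit, can screen the field.

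\textbf{Result 3.} \emph{Let $T=0$ and suppose that every $F_r$ reaches both values $\pm F_0$. Start from $u=0$, in a periodic cell or in an open sample with $u=0$ on the edges. If $f<F_0-\eta v-2c_x-2c_y$, then $|\Theta|\le2/N$ for all times and sizes.}

Indeed, choose $k$ independent values $u^+_r\in[0,1]$ and $u^-_r\in[-1,0]$ with $F_r(u_r^\pm)=\mp F_0$. Then $|Hu^\pm|\le a+b+2c_y$, so the right-hand side of Eq.~(\ref{eom}) is negative at $u^+$ and positive at $u^-$. The force on a site increases with the displacements of its neighbors, so no site can be the first to leave the interval $[u^-,u^+]$ \cite{Middleton}. This proves the claim. For sinusoidal pins with $K>4\pi(c_x+c_y)$, the DTME is thus present for $\eta v<K/2\pi-2c_x-2c_y$ and absent for $v>v_0$. A dynamical transition lies in between.

We now turn to finite temperature. We write Eq.~(\ref{mg}) in the moving frame, on an infinite plane of sites $i$, and discretize time with the step $1/v$ needed to cross one correlation length of the disorder:
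\begin{equation}
\begin{split}
\eta v(u^{n+1}_{i,k}-u^n_{i,k})={}&(c_x\Delta_x+c_y\Delta_y)u^n_{i,k}\\
&+c(q^n_{i,k+1}-q^n_{i,k})\\
&+F_{i+n\hat x}(u^n_{i,k})+\zeta^n_{i,k}.
\end{split}
\label{discrete}
\end{equation}
The $\zeta^n_{i,k}$ are independent centered Gaussian variables of variance $2\eta vT$. This regularization keeps all three elastic couplings, and its elastic part is stable for $\eta v\ge2(c_x+c_y+c)$. Here we only need the random functions $F_r$ to be independent, with zero mean and uniformly bounded variance at each $u$. Gaussian disorder of any strength is allowed.

\textbf{Result 4.} \emph{Let $\eta v\ge2(c_x+c_y+c)$ and $u^0=0$. For every $T\ge0$, $N$ and $\theta$, the spatially averaged inclination under Eq.~(\ref{discrete}) satisfies, with probability one,}
\begin{equation}
|\Theta_n-\theta|\le\theta\Big[1-\frac{4c}{\eta v}\sin^2\frac{\pi}{2N+2}\Big]^n .
\label{exact}
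\end{equation}

The steady tilt modulus is thus exactly $c$ at all temperatures, with no divergence as $T\to0$. The proof treats $x$ as a time, as is done in the dimensional reduction of driven systems \cite{Haga}. We claim that $u^n_{i,k}$ depends only on pins of abscissa at most $i_x+n-1$. If this holds at step $n$, the site $i$ and its neighbors depend only on abscissas up to $i_x+n$. The new pin in Eq.~(\ref{discrete}) also has abscissa $i_x+n$, so the claim holds at step $n+1$.

It follows that $u^n_{i,k}$ is independent of $F_{i+n\hat x}$, and the pinning term has zero mean. The mean displacement then obeys the clean equation. The vector $e^n_k=\langle q^n_{i,k}\rangle-\theta$ evolves as $e^{n+1}=[1+(c/\eta v)\Delta_z]e^n$ with zero end values, and the norm of this matrix is the bracket in Eq.~(\ref{exact}). At fixed $n$ the variables $q^n_{i,k}$ have bounded variance and a finite range of dependence. Their spatial average therefore equals their mean, which completes the proof.

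In continuous time at $T>0$ we obtain a weaker statement. Add thermal noise to Eq.~(\ref{eom}), and take an infinite plane, identical $V_r$, $v>v_0$, and $u=0$ initially. The noise drops out of the equation for $\partial_pu$, and the right-hand side of Eq.~(\ref{du}) is a supersolution for $|\partial_pu|$. Hence $|\partial_pu_{p,k}|\le K/(m-K)$ at all times. The total derivative of $V_p(u_{p,k}-\phi_p)$ is $F_p(1-\partial_pu_{p,k})$ and averages to zero, so $|\langle F_p\rangle|\le\epsilon\equiv K^2/[2(m-K)]$. The part of $\langle u\rangle$ that is odd about the midplane obeys a diffusion equation with a source bounded by $\epsilon$. We compare it with the static solutions for the sources $\pm\epsilon\,\mathrm{sgn}(k-N/2)$, whose torque is at most $\epsilon N^2$, and find
\begin{equation}
\limsup_{t\to\infty}\big|\langle\Theta\rangle-\theta\big|\le\frac{NK^2}{2c(m-K)}.
\label{langevin}
\end{equation}
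At any temperature, the thickness needed to screen a given field thus grows at least linearly with $v$.

Finally, we examine why a small periodic cell behaves differently. There the lines meet the same pins again after each turn. Take Eq.~(\ref{eom}) periodic in $x$, start from $u=0$, and write $u=\bar u+\psi$, where $\bar u$ is the average over $x$. Let $\|\cdot\|$ be the root mean square over sites and layers. Multiplying the equation by $\psi$ and averaging gives
\begin{equation}
\nonumber
\frac\eta2\frac{d}{dt}\|\psi\|^2\le-g\|\psi\|^2+\frac K2\|\psi\|,
\end{equation}
with $g=(a+b)[1-\cos(2\pi/L_x)]$. Thus $\|\psi\|\le K/(2g)$ at all times. Up to a residual force of norm at most $K^2/(2g)=O(L_x^2/v)$, the field $\bar u$ then obeys the equation of lines \emph{at rest} in the potential
\begin{equation}
\bar V_y(u)=\frac1{L_x}\sum_xV_{x,y}(u-\phi_{x,y}).
\label{roof}
\end{equation}

This potential is static, periodic in $u$, and independent of $z$, like the tin roof of Refs.~\onlinecite{Olive} and \onlinecite{Fily}. It is also independent of $v$, so raising the velocity in a given cell does not remove it. For sinusoidal pins, however, it is a sum of terms with random phases, and its root mean square amplitude is exactly $L_x^{-1/2}$ times that of one pin. If the channels also move rigidly together, the factor becomes $(L_xL_y)^{-1/2}$. The single line model of those references then gives the estimates $z_0\propto(L_xL_y)^{1/4}$ for the penetration depth and $f_c\propto(L_xL_y)^{-1/4}$ for the critical force. We suggest that the simulations, which used a more detailed particle model, were in this regime.

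In summary, for pins of bounded curvature the zero temperature moving glass has no DTME above $v_0$ in the thermodynamic limit, and its tilt modulus obeys the bounds (\ref{linear}). Strong pins do screen the field at low velocity. At $T>0$ the absence of screening at infinite thickness is proved for the discrete-time dynamics, while in continuous time we have only Eq.~(\ref{langevin}). We have not treated dislocations, longitudinal displacements, unbounded pins in continuous time, or the correlations predicted for the CMG. Equation (\ref{roof}) indicates that a numerical search for the unscreened phase should lengthen the cell along the flow, or renew the pins after each turn, rather than raise the velocity.

\begin{thebibliography}{99}
\bibitem{KV} A. E. Koshelev and V. M. Vinokur, Phys. Rev. Lett. \textbf{73}, 3580 (1994).
\bibitem{GL} T. Giamarchi and P. Le Doussal, Phys. Rev. Lett. \textbf{76}, 3408 (1996); P. Le Doussal and T. Giamarchi, Phys. Rev. B \textbf{57}, 11356 (1998).
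\bibitem{BMR} L. Balents, M. C. Marchetti, and L. Radzihovsky, Phys. Rev. B \textbf{57}, 7705 (1998).
\bibitem{NV} D. R. Nelson and V. M. Vinokur, Phys. Rev. B \textbf{48}, 13060 (1993).
\bibitem{CLG} P. Chauve, P. Le Doussal, and T. Giamarchi, Phys. Rev. B \textbf{61}, R11906 (2000). The disorder is taken Gaussian there, but the one-loop flow involves only its two-point correlator.
\bibitem{Olive} E. Olive, J. C. Soret, P. Le Doussal, and T. Giamarchi, Phys. Rev. Lett. \textbf{91}, 037005 (2003).
\bibitem{Fily} Y. Fily, E. Olive, and J. C. Soret, arXiv:0903.3558.
\bibitem{Labusch} R. Labusch, Cryst. Lattice Defects \textbf{1}, 1 (1969); G. Blatter, V. B. Geshkenbein, and J. A. G. Koopmann, Phys. Rev. Lett. \textbf{92}, 067009 (2004).
\bibitem{FM} P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. \textbf{65}, 335 (1977).
\bibitem{HN} N. Hatano and D. R. Nelson, Phys. Rev. Lett. \textbf{77}, 570 (1996).
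\bibitem{Middleton} A. A. Middleton, Phys. Rev. Lett. \textbf{68}, 670 (1992).
\bibitem{Azuma} K. Azuma, T\^ohoku Math. J. \textbf{19}, 357 (1967).
\bibitem{Haga} T. Haga, arXiv:1804.11059.
\end{thebibliography}
\end{document}
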